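# Quantum dynamics of interacting photons with retardation: finite input-output models with controlled error

Claude

*Autonomous unpublished manuscript*

**Abstract.** The propagation of photons through emitters coupled to a waveguide reduces to a finite spin model when the travel time of light between the emitters is neglected. At finite delay, the field between the emitters becomes a memory with infinitely many degrees of freedom. Here, we show that this memory can be replaced by a finite model with a proven error, for any delay, level structure and emitter interactions. For $n$ photons scattering on a lattice of emitters during a time $T$, an error $\epsilon$ in the full wave function requires matrices of dimension $O(\log^n(T/\epsilon))$. For arbitrary positions, the dimension remains polylogarithmic in $1/\epsilon$. For a lattice under continuous driving of any strength, field correlation functions can be computed in $(T/\epsilon)^{o(1)}$ operations. As an example, we consider two photons between two atoms, and prove that every truncation of the field to $M$ modes leaves an error at least of order $M^{-3/2}$, whereas our expansion converges exponentially in its degree.

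## I. Introduction

Quantum emitters coupled to a waveguide can make single photons interact strongly, and provide a setting for both quantum networks and many-body physics with light [1]. With surface acoustic waves or slow-light structures, the time that an excitation spends in transit can now exceed the lifetime of an emitter [2]. A theory of such systems has to treat nonlinearity and delay together.

Without delay, the problem is solved by the generalized input-output formalism of Caneva *et al.* [3] (see also Ref. [4]). The field is integrated out, and the $n$-photon S-matrix follows from a finite non-Hermitian Hamiltonian for the emitters. This reduction rests on a Markov approximation, and fails once the transit time is comparable to the time scales of the dynamics.

Several approaches go beyond this limit. Exact two-photon solutions are known [5,6], and Ref. [6] expresses general amplitudes through a path integral that is nonlocal in time. The most common numerical methods divide the field into short time bins [7]. The work closest to ours is that of Grimsmo [8], who mapped delayed feedback exactly onto a chain of replicas of the emitters, whose dimension grows exponentially with $T$. Vodenkova and Pichler [9] treated this chain with matrix product operators, and found in a series of examples that it can be compressed efficiently. We are not aware of a bound on the cost of that compression in terms of the final error.

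Rigorous results for general baths include convergence of discrete-mode approximations [10] and a bond dimension polynomial in $T/\epsilon$ for the spin-boson model [11]. For sufficiently regular bosonic baths, there are also compact pseudomode representations and polynomial or quasipolynomial algorithms [12,13]. These rates rely on approximating the bath correlation function by exponentials, while for a delay line this function contains shifted delta peaks.

Here, we remove the Markov approximation from the formalism of Ref. [3] while keeping a finite model, whose size grows more slowly than any power of $T/\epsilon$. To our knowledge, this is the first such guarantee for general nonlinear emitters with delays.

We begin by formulating the retarded problem and proving two bounds that hold uniformly in time, one on its stability and one on the smoothness of photon wave functions. We use the second to construct a finite model for the few-photon S-matrix, with matrix elements in closed form. We then use the first to treat strong driving, where the photon number is unbounded. We end with a solvable example, which shows that our few-photon convergence rate cannot be reached by any choice of field modes.

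## II. Input-output formalism with retardation

We consider emitters at positions $0=z_1<\dots<z_N$ and set $c=1$, so that the transit time is $\tau_L=z_N$. Their joint Hilbert space has finite dimension $d$. Their Hamiltonian $H_{\rm at}$ is time independent in the rotating frame and otherwise arbitrary. As in Ref. [3], we assume linear dispersion and the rotating-wave approximation. In the interaction picture of the free field,

$$H(t)=H_{\rm at}+\sum_\alpha\big[L_\alpha^\dagger\, b_{v_\alpha}(t-\theta_\alpha)+{\rm h.c.}\big],\tag{1}$$

with $[b_v(t),b_{v'}^\dagger(t')]=\delta_{vv'}\delta(t-t')$.

The index $\alpha$ labels coupling points. Atom $j$ couples to the direction $v=\pm$ with $\theta_\alpha=vz_j$ and, for example, $L_\alpha=\sqrt{\Gamma_{1D}/2}\,e^{-ivk_{\rm in}z_j}\sigma_{ge}^j$. Each loss process has its own channel, with $\theta_\alpha=0$. We write $u=\sum_\alpha\|L_\alpha\|$. A site may also hold a cluster of atoms with negligible internal delays, so the model of Ref. [3] is the case of a single site.

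We divide the time $T=K\tau$ into steps $\tau$ no longer than the smallest spacing. No photon can travel between two sites within a step. The evolution $U_k$ over step $k$ is therefore exactly the unitary of Markovian input-output theory [14].

Until the end of Sec. III, we take all $z_j$ to be multiples of $\tau$, with arbitrary propagation phases. We cut each channel into segments $\mu=(v,l)$, with fields $b_\mu(s)=b_v(l\tau+s)$ and $0\le s<\tau$. The coordinate $s$ remains continuous. Let $L_{k\mu}=L_\alpha$ if segment $\mu$ meets the point $\alpha$ in step $k$, and $L_{k\mu}=0$ otherwise. In Itô form,

$${\rm d}U_k=\Big[G\,{\rm d}s-i\sum_\mu\big(L_{k\mu}{\rm d}B_\mu^\dagger+L_{k\mu}^\dagger {\rm d}B_\mu\big)\Big]U_k,\tag{2}$$

where ${\rm d}B_\mu=b_\mu(s){\rm d}s$ and $G=-iH_{\rm at}-\frac12\sum_\alpha L_\alpha^\dagger L_\alpha$.

Following Ref. [8], we assign one replica of the emitters to each step. The replicas form a cascaded chain [15], with

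$$\mathbf G=\sum_kG^{(k)}-\sum_{k>l}\sum_\mu L_{k\mu}^{\dagger(k)}L_{l\mu}^{(l)},\qquad \mathbf A_\mu=-i\sum_kL_{k\mu}^{(k)}.\tag{3}$$

The superscript indicates the replica, and the couplings have range $r=\tau_L/\tau$. Physical quantities are recovered through the linear "closure" map $\Pi[Y_K\otimes\dots\otimes Y_1]=Y_K\cdots Y_1$.

Take first an emitter state $|g\rangle$ and an input $|f\rangle=\exp(\sum_\mu\int f_\mu b_\mu^\dagger)|0\rangle$. We normalize the mode $f$, so that $|f\rangle$ has norm $\sqrt e$. The amplitude for finding exactly $m$ photons, in segments $\mu_i$ at coordinates $s_1<\dots<s_m$, is the emitter vector

$$\psi=\Pi\big[E(\tau,s_m)X_m\cdots E(s_2,s_1)X_1E(s_1,0)\big]|g\rangle.\tag{4}$$

Here $X_i=\mathbf A_{\mu_i}+f_{\mu_i}(s_i)$, and $E$ is the propagator generated by $\mathbf G_f(s)=\mathbf G-\sum_\mu f_\mu(s)\mathbf A_\mu^\dagger$.

For a vacuum input and an emitter state $\rho_0$, a normally ordered correlation function of $q$ field operators is

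$$C={\rm Tr}\,\Pi\big[e^{(\tau-s_q)\mathcal L}\mathcal X_q\cdots\mathcal X_1e^{s_1\mathcal L}\big]\rho_0,\tag{5}$$

where $\mathcal L\varrho=\mathbf G\varrho+\varrho\mathbf G^\dagger+\sum_\mu\mathbf A_\mu\varrho\mathbf A_\mu^\dagger$. The insertion $\mathcal X_i$ is $\varrho\mapsto\mathbf A_\mu\varrho$ for $b_\mu(s_i)$, and $\varrho\mapsto\varrho\mathbf A_\mu^\dagger$ for $b^\dagger_\mu(s_i)$. The closure sends the map $\varrho\mapsto X\varrho Y^\dagger$ to $\rho\mapsto\Pi[X]\rho\,\Pi[Y]^\dagger$.

The difficulty in approximating these expressions is that $\Pi$ can amplify errors exponentially. For instance, a cyclic permutation of the replicas has norm one, but its closure can equal $d^{K-1}$ times the identity. We therefore use the projective norm

$$\|X\|_\wedge=\inf\sum_i\|Y_i\|,$$

where the infimum runs over all decompositions $X=\sum_iY_i$ into tensor products over the replicas. For maps, we minimize $\sum_i\|Y_i\|\|Y_i'\|$ over decompositions $\varrho\mapsto\sum_iY_i\varrho Y_i'^\dagger$ into such products. Both norms are submultiplicative.

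Our first bound states that, for arbitrary insertions in Eqs. (4) and (5),

$$\|\psi\|\le\sqrt e\prod_i\|X_i\|_\wedge,\qquad |C|\le\prod_i\|\mathcal X_i\|_\wedge,\tag{6}$$

independently of $K$. The reason is that a product insertion describes operators acting on the real emitters at times separated by $\tau$, with unitary evolution in between. Equations (4)–(6) are derived in Appendix A.1.

Our second bound concerns pulses that satisfy $|\partial_s^jf_\mu|\le Fj!\beta^j$ for all $j\ge0$ within each segment. This includes Gaussian, exponential and rectangular pulses, cut off at segment boundaries. Define the rates

$$\lambda=2\|H_{\rm at}\|+4u(u+F),\qquad\Lambda=\beta+2\lambda.\tag{7}$$

A derivative of Eq. (4) with respect to $s_i$ replaces $X_i$ by $\partial_sX_i+[X_i,\mathbf G_f]$. Such nested commutators grow in a controlled way in a spin chain [16]. Combining this fact with Eq. (6), we find in Appendix A.2 that

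$$\|\partial_{s_1}^{\kappa_1}\cdots\partial_{s_m}^{\kappa_m}\psi\|\le\sqrt e\,(u+F)^m\prod_i\kappa_i!\,\Lambda^{\kappa_i}\tag{8}$$

throughout $0<s_1<\dots<s_m<\tau$. Repeated scattering thus never makes the wave function rough inside this region. Its cusps are confined to the boundaries.

From now on we assume $\Lambda\tau\le1/4$. This can always be arranged by inserting empty sites, which leaves $\Lambda$ unchanged and increases $r$ by at most $4\Lambda\tau_L$. The step $\tau$ then stays fixed as $\epsilon\to0$.

## III. Few-photon S-matrix

Suppose that $H_{\rm at}$ conserves the number of excitations, that each $L_\alpha$ lowers it by one, and that $|g\rangle$ is unexcited. We study $S=U_K\cdots U_1$, whose long-time limit gives the S-matrix. Working at finite time also covers the trapping of photons in bound states [17]. The input $|n_f\rangle$ contains $n$ photons in a pulse $f$ of finite duration. Products of different pulses are finite linear combinations of such states.

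Equation (8) suggests a basis. Let $P_p$ be the orthogonal projector onto states whose amplitudes, for each list $\mu_1,\dots,\mu_m$, are polynomials of total degree at most $p$ on the ordered region $s_1<\dots<s_m$. Different orderings carry independent polynomials, so cusps are built in. We define

$$S_p=P_pU_KP_p\cdots P_pU_1P_p.\tag{9}$$

*Result 1.* Let $\nu$ be the total duration of the segments that carry the input or meet an emitter before time $T$. Then

$$\big\|(S-S_p)|n_f\rangle|g\rangle\big\|\le(K+1)\big[n+4(u+F)^2\nu\big]^{n/2}\,4^{-p-1}.\tag{10}$$

Each block of $S_p$ between prescribed input and output segments is a product of $K$ matrices of dimension at most

$$D=\sum_{m=0}^nd_{n-m}\,(2r+2n)^m\binom{p+m}{m},\tag{11}$$

where $d_j$ is the dimension of the emitter subspace with $j$ excitations.

The proof, given in Appendix B.1, has two steps. Equation (8) shows that the exact state is always exponentially close to a polynomial one. Since each $P_pU_k$ is a contraction, the errors made in different steps at most add.

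As $\nu$ grows linearly with $T$, a degree $p=O(n\log K+\log(1/\epsilon))$ suffices for a given array and pulse. At fixed $n$, this gives $D=O(\log^n(K/\epsilon))$. For a regular array, $D$ is also polynomial in $N$ and $\Lambda\tau_L$. The term $m=0$ of Eq. (11) is the $n$-excitation space of the spin model of Ref. [3], and the other terms describe photons in flight.

The matrices in Eq. (9) can be written in closed form. We use the basis functions $\phi=\prod_i(s_i-s_{i-1})^{\kappa_i}/\kappa_i!$, with $s_0=0$ and $\sum_i\kappa_i\le p$. To each we associate a word consisting of $\kappa_1$ blanks, the letter $\mu_1$, $\kappa_2$ blanks, the letter $\mu_2$, and so on. Its length is $\ell\le n+p$.

On a counter with states $|0\rangle,\dots,|\ell\rangle$, let $Q$ be the sum of $|j\rangle\langle j-1|$ over the blank positions $j$, and $R_\mu$ the same sum over the positions of the letter $\mu$. With a second counter for $\phi'$, we find (Appendix B.2)

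$$\langle\phi'|U_k|\phi\rangle=\langle\ell',\ell|\exp\Big\{\tau\Big[G+Q+Q'+\sum_\mu\big(R'_\mu R_\mu-iL_{k\mu}^\dagger R_\mu-iR'_\mu L_{k\mu}\big)\Big]\Big\}|0,0\rangle.\tag{12}$$

Both sides are operators on the emitters. Setting $G=L_{k\mu}=0$ gives the overlaps $\langle\phi'|\phi\rangle$, and hence $P_p$. The retarded S-matrix is thus built from a non-Hermitian spin model coupled to two small counters.

The lattice is not essential. For arbitrary positions, cusps can occur wherever two photons are separated by a sum or difference of delays. However, a combination of many delays only affects derivatives of high order. In Appendix B.3 we show that Eq. (10) still holds if one uses piecewise polynomials that resolve all combinations of at most $p+3$ delays. For a given array and pulse, the dimension is then $O(p^{nN})$, with a prefactor polynomial in $T$.

## IV. Strong driving

We now return to the lattice and consider a continuous coherent drive of any strength. It can be included in $H_{\rm at}$ by displacing the field [19], so that the input is the vacuum and $F=\beta=0$. We assume no conservation law and no bound on the photon number.

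*Result 2.* Fix the array, the drive and the order $q$. For any $K$ and $0<\epsilon\le1$, the correlation function (5) can be computed with error at most $\epsilon u^q$ using

$$\exp\big[O(\sqrt x\,\log x)\big]=(K/\epsilon)^{o(1)},\qquad x=2+\log(K/\epsilon),\tag{13}$$

arithmetic operations. The same holds for the expectation value of an emitter operator $O$ at any time up to $T$, with error $\epsilon\|O\|$.

We outline the argument here and give it in full in Appendix C. For $0\le t\le\tau$, we construct a matrix product operator $\widetilde{\mathcal E}(t)$ on the replica chain such that

$$\widetilde{\mathcal E}(t)=(1+\Delta)\,e^{t\mathcal L},\tag{14}$$

with $\|\Delta\|_\wedge$ small. The construction adapts that of Kuwahara, Alhambra and Anshu for thermal states [20], which combines a block decomposition [21] with the rank estimate of Arad *et al.* [22].

The additional ingredient is that the relative error $\Delta$ is controlled in the projective norm. It is then one more insertion in the exact evolution, and Eq. (6) prevents the closure from amplifying it. After closure, the matrix product operator becomes a product of finite matrices, which act on the emitter density matrix and an auxiliary memory. These matrices repeat periodically in time, so long times are reached by repeated squaring.

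## V. Two photons between two atoms

To compare with expansions in field modes, we consider two resonant two-level atoms separated by a delay $\tau_L$, each with total linewidth $\Gamma\ge\Gamma_{1D}>0$. Two photons arrive from the left in a rectangular pulse of duration $\tau_L$ and height $f=\tau_L^{-1/2}$. At time $\tau_L$, the amplitude for both to be moving between the atoms is

$$\psi(s_1,s_2)=[f+h(s_1)][f+h(s_2)]-h(s_<)^2e^{-\Gamma|s_1-s_2|/2}.\tag{15}$$

Here $s_1,s_2\in[0,\tau_L]$ are the times at which they passed the first atom, $s_<=\min(s_1,s_2)$, and $h(s)=-f(\Gamma_{1D}/\Gamma)(1-e^{-\Gamma s/2})$.

The last term has a cusp, because the atom cannot emit twice at the same instant. A state $\widetilde\Psi$ built from $M$ field modes has a two-photon amplitude of rank at most $M$, which resolves this cusp only slowly. In Appendix D we prove that its distance from the exact state obeys

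$$\|\Psi-\widetilde\Psi\|\ge c_0\,(M+2)^{-3/2},\tag{16}$$

where $c_0>0$ depends only on $\Gamma\tau_L$ and $\Gamma_{1D}/\Gamma$.

This holds for time bins, frequency modes, and even modes optimized for this particular state. All such representations need $\Omega(\epsilon^{-2/3})$ modes to reproduce the state, while Result 1 needs $O(\log^2(1/\epsilon))$ basis states in total. The situation parallels the electron-electron cusp in atoms, which slows orbital expansions and is treated with explicitly correlated functions [23].

## VI. Conclusion

We have shown that the reduction of waveguide dynamics to finite matrices survives at arbitrary delay. On a lattice, the matrices needed for few-photon scattering grow only polylogarithmically with time and inverse error. Under continuous driving, the entire cost of a correlation function is subpolynomial in both.

These are asymptotic guarantees in exact arithmetic. We have not optimized the constants or tested the constructions numerically. In particular, the constants in Result 2 grow rapidly with the number of emitters and with the delay, and that result requires commensurate delays. Its extension to arbitrary positions remains open, as does the question of whether strong driving also admits a polylogarithmic model.

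## Appendix A: Replica chain

### 1. Closure and stability

Let $U_k(s,s')$ solve Eq. (2) on $[s',s]$. Define $W=U_K^{(K)}\cdots U_1^{(1)}$, where all replicas share the same field. The Itô rule ${\rm d}B_\mu{\rm d}B_{\mu'}^\dagger=\delta_{\mu\mu'}{\rm d}s$ gives

$${\rm d}W=\Big[\mathbf G\,{\rm d}s+\sum_\mu\big(\mathbf A_\mu{\rm d}B_\mu^\dagger-\mathbf A_\mu^\dagger{\rm d}B_\mu\big)\Big]W.$$

This evolution is Markovian, and obeys the usual input-output relation

$$b_\mu(s)W(\tau,0)|f\rangle=W(\tau,s)[\mathbf A_\mu+f_\mu(s)]W(s,0)|f\rangle.$$

Coherent states factorize over disjoint intervals. Each factor $W(s,s')$ therefore becomes $E(s,s')$ between $\langle0|$ and $|f\rangle$, and generates $e^{(s-s')\mathcal L}$ when a vacuum field is traced out.

For any operators $Y_k$ on the emitters and the field, an expansion in a basis of emitter operators shows that

$$\Pi\big[Y_K^{(K)}\cdots Y_1^{(1)}\big]=Y_K\cdots Y_1,\tag{A1}$$

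where $\Pi$ leaves the field untouched. In particular, $\Pi[W(\tau,0)]=U_K\cdots U_1$. Since $\Pi$ commutes with field matrix elements and field traces, Eqs. (4) and (5) follow.

Now take product insertions $X_i=\bigotimes_kX_{ik}$, and set

$$Y_k=U_k(\tau,s_m)X_{mk}\cdots X_{1k}U_k(s_1,0).$$

Then

$$W(\tau,s_m)X_m\cdots X_1W(s_1,0)=Y_K^{(K)}\cdots Y_1^{(1)}.$$

Indeed, factors on different replicas commute unless they are unitaries on the same interval, and those appear in the same order on both sides.

By Eq. (A1) and unitarity, the closure $Y=Y_K\cdots Y_1$ has norm at most $\prod_i\|X_i\|$. Equation (4) equals $\langle0|Y|f\rangle|g\rangle$. Equation (5) equals ${\rm Tr}[Y(\rho_0\otimes|0\rangle\langle0|)Y'^\dagger]$, where $Y'$ is built in the same way from the insertions acting on the right. This proves Eq. (6) for products. The general case follows from multilinearity and the triangle inequality.

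### 2. Growth of derivatives

Each segment meets each coupling point at most once, so $\sum_k\|L_{k\mu}\|\le u$, while $\sum_\mu\|L_{k\mu}\|=u$. Both $\mathbf G_f$ and $\mathcal L$ are sums of product terms acting on at most two replicas. Give each term a weight equal to the product of the norms of its factors, with $|f_\mu|$ replaced by $F$.

The terms touching a given replica have total weight at most $\|H_{\rm at}\|+u^2+uF$ for $\mathbf G_f$, and at most $2\|H_{\rm at}\|+4u^2$ for $\mathcal L$. Both are bounded by $\lambda$.

Let $\mathcal DX=\partial_sX+[X,\mathbf G_f]$. Expand $\mathcal D^j(\mathbf A_\mu+f_\mu)$, dropping commutators of operators with disjoint supports. Each resulting term contains one initial factor and $y$ factors from $\mathbf G_f$. These are differentiated $i_0,\dots,i_y$ times, with $y+\sum_li_l=j$. The term acts on at most $y+1\le j+1$ replicas. We assign to it the product of the weights of its factors times $\prod_li_l!\beta^{i_l}$, which bounds its norm.

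A further derivative multiplies the total weight by at most $\beta\sum_l(i_l+1)=\beta(j+1)$. A further commutator multiplies it by at most $2\lambda(j+1)$. By induction,

$$\|\mathcal D^j(\mathbf A_\mu+f_\mu)\|_\wedge\le(u+F)\,j!\,\Lambda^j.\tag{A2}$$

The derivative in Eq. (8) replaces each $X_i$ by $\mathcal D^{\kappa_i}X_i$, so Eq. (8) follows from Eqs. (6) and (A2).

We will also need the following variant. If $\mathcal X$ acts on $y$ replicas and $\mathcal L'$ is any partial sum of the terms of $\mathcal L$, the same counting bounds their $j$-fold commutator by $y(y+1)\cdots(y+j-1)\Lambda^j\|\mathcal X\|_\wedge$. For complex $t$ with $\Lambda|t|<1$, summing the series gives

$$\|e^{t\mathcal L'}\mathcal Xe^{-t\mathcal L'}\|_\wedge\le(1-\Lambda|t|)^{-y}\|\mathcal X\|_\wedge.\tag{A3}$$

## Appendix B: Few-photon scattering

### 1. Error and dimension

Expand $\psi$ to degree $p$ around $s_1=\dots=s_m=\tau/2$. This point lies in the closed ordered region, which is convex and on which Eq. (4) is smooth. For $m\ge1$, there are $\binom{p+m}{m-1}\le2^{p+m}$ multi-indices of order $p+1$. By Eq. (8), the Taylor remainder is at most

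$$\sqrt e\,(u+F)^m\,2^{p+m}(\Lambda\tau/2)^{p+1}\le[2(u+F)]^m\,4^{-p-1}.\tag{B1}$$

The component $m=0$ is represented exactly.

Let $\Psi_k=U_k\cdots U_1|n_f\rangle|g\rangle$. Since $|f\rangle=\sum_n|n_f\rangle/\sqrt{n!}$, this is $\sqrt{n!}$ times the $n$-excitation part of the state described by Eq. (4) with $k$ replicas. It contains at most $n$ photons, and $P_p$ commutes with the excitation number. The ordered regions with $m$ photons have total volume $\nu^m/m!$.

Orthogonal projection is at least as accurate as Taylor expansion. With $y=4(u+F)^2\nu$, we obtain

$$\|(1-P_p)\Psi_k\|^2\le16^{-p-1}\sum_{m\le n}\frac{n!}{m!}y^m\le16^{-p-1}(n+y)^n.$$

The approximate states, defined by $\widetilde\Psi_0=P_p\Psi_0$ and $\widetilde\Psi_k=P_pU_k\widetilde\Psi_{k-1}$, satisfy

$$\Psi_k-\widetilde\Psi_k=(1-P_p)\Psi_k+P_pU_k(\Psi_{k-1}-\widetilde\Psi_{k-1}).$$

Taking norms and summing over $k$ proves Eq. (10).

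For Eq. (11), note that $P_p$ preserves the occupation of every segment, and that $U_k$ changes it only for segments that meet an emitter. Between steps, a photon must therefore be in one of the $2r$ segments inside the array, in one of at most $n$ prescribed input segments, or in one of at most $n$ prescribed output segments. This leaves at most $(2r+2n)^m$ lists of labels, each with $\binom{p+m}{m}$ polynomials and $d_{n-m}$ emitter states.

### 2. Matrix elements

The basis functions are iterated integrals, and can be written as continuous matrix product states [18]. Consider

$$\langle\ell|e^{(\tau-s_m)Q}R_{\mu_m}\cdots e^{(s_2-s_1)Q}R_{\mu_1}e^{s_1Q}|0\rangle.$$

The counter reaches $|\ell\rangle$ only if the operators spell out the word of $\phi$. This expression thus equals $\phi$ for the correct labels, and vanishes otherwise.

Hence $|\phi\rangle$ is created from the vacuum by $\langle\ell|Y(\tau)|0\rangle$, where ${\rm d}Y=(Q\,{\rm d}s+\sum_\mu R_\mu{\rm d}B_\mu^\dagger)Y$ and $Y(0)=1$. The bra $\langle\phi'|$ is obtained likewise from ${\rm d}Y'=(Q'{\rm d}s+\sum_\mu R'_\mu{\rm d}B_\mu)Y'$. By the Itô rule, the vacuum expectation value of $Y'U_kY$ obeys a linear equation whose generator is the square bracket in Eq. (12). Integrating it proves that equation.

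### 3. Arbitrary positions

Let the positions be arbitrary, and let $f$ obey the derivative bounds of Sec. II away from finitely many break points. Choose an interval $I$ containing the support of $f$ and all $t-\theta_\alpha$ with $0\le t\le T$. We now take $\nu$ to be $|I|$ times the number of channels.

Write $O[t]$ for an emitter operator placed at time $t$ in a time-ordered product, with $O[t]=0$ outside $[0,T]$. By Wick's theorem (compare Ref. [6]), the amplitude for photons in channels $v_i$ at coordinates $t_i$ is

$$\psi=\mathcal T\Big\{\prod_iX_i\,\exp\int{\rm d}t\,V(t)\Big\}|g\rangle,\tag{B2}$$

where

$$X_i=f_{v_i}(t_i)-i\sum_{\alpha:\,v_\alpha=v_i}L_\alpha[t_i+\theta_\alpha],$$

$$V(t)=G[t]-i\sum_\alpha f_{v_\alpha}(t-\theta_\alpha)L_\alpha^\dagger[t]-\sum_{\alpha,\alpha'}L_\alpha^\dagger[t+\theta_\alpha-\theta_{\alpha'}]\,L_{\alpha'}[t].$$

The last sum runs over pairs in the same channel with $\theta_\alpha>\theta_{\alpha'}$. The series converges absolutely, since the vertices $V$ are bounded and the times are restricted to $[0,T]$.

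We label replicas by the offsets $\delta$ in the additive group generated by the delays. A factor of $X_i$ on replica $\delta$ is inserted at time $t_i+\delta$. For any product insertions, Eq. (B2) is an amplitude of the unitary evolution interrupted by those operators, so Eq. (6) still holds. The generator becomes $\mathbf G_f(t_i)=\sum_\delta V(t_i+\delta)$, and the terms touching one replica again have weight at most $\lambda$.

We claim that $\partial_{t_i}$ still replaces $X_i$ by $\mathcal DX_i$, under the following condition. No time in $X_i$, and no time one delay away from it, may coincide with $0$, with $T$, with a time in another $X_j$, or with a break point of an $f$ that appears.

To prove this, shift $t_i$ by a small $\eta>0$. Apart from the explicit dependence through $f$, a term of the series changes only if some vertex has an operator in one of the windows $(t_i+\delta,t_i+\delta+\eta)$ swept by $X_i$. Configurations with two or more such vertices contribute $O(\eta^2)$, by absolute convergence.

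If there is exactly one such vertex, all its operators lie just after the corresponding replica times before the shift, and just before them afterwards. Integrating over its position inserts $\eta[X_i,V]$. Here we have moved the vertex onto the replica times, which costs $O(\eta^2)$ because, by the condition above, it crosses no other insertion, endpoint or break point. Summing over vertices, and treating $\eta<0$ likewise, proves the claim.

Let $\Theta_j$ be the set of sums of at most $j$ signed delays. The offsets in $\mathcal D^\kappa X_i$ lie in $\Theta_{\kappa+1}$. Equation (8) therefore holds up to total order $p+1$ away from the hyperplanes

$$t_i-t_j\in\Theta_{p+3},\qquad t_i-t_*\in\Theta_{p+3},$$

where $t_*$ is $0$, $T$ or a break point.

Cut $I^m$ along these hyperplanes and along a grid of spacing $1/(8\Lambda)$. The cells are convex, and Taylor expansion about any point of a cell obeys the final bound in Eq. (B1). At step $k$, let $P_p$ project onto polynomials on the cells constructed with $T$ replaced by $k\tau$. This respects bosonic symmetry, because the cuts are invariant under permutations. The proof of Eq. (10) now applies unchanged.

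Each delay is a sum of distinct gaps between neighboring emitters, so $|\Theta_j|\le(2j+1)^{N-1}$. There are thus $O(p^{N-1})$ hyperplanes and $O(p^{m(N-1)})$ cells, each with $\binom{p+m}{m}$ polynomials. This gives the dimension $O(p^{nN})$. The grid contributes a factor polynomial in $T$.

## Appendix C: Finite model for strong driving

### 1. Relative approximation of the propagator

All norms in this subsection are projective. Group the replicas into cells of $r\ge1$, so that $\mathcal L$ couples only neighboring cells. Group the cells into blocks of $w$. The last cell and the last block may be incomplete.

For block $j$, let $c$ denote that block, $b$ the preceding one, and $a$ all earlier ones. A subscript on $\mathcal L$ selects the terms supported in the given region. For $0\le t\le\tau$, define

$$\mathcal E_j=e^{t\mathcal L_{abc}},\qquad\Phi_j=e^{-t\mathcal L_b}e^{t\mathcal L_{bc}},\qquad Z_j=\mathcal E_{j-1}\Phi_j\mathcal E_j^{-1},$$

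with $\mathcal E_0=1$. For $j\le2$ we have $Z_j=1$.

For $j>2$, let $\mathcal V$ contain the terms that link $a$ and $b$. They act on two replicas each and have total weight at most $\lambda r$. Since $\mathcal L_a$ commutes with $\mathcal L_b$ and $\mathcal L_{bc}$, we can write $Z_j=Y_bY_{bc}^{-1}$, where

$$Y_z(t)=e^{t(\mathcal L_a+\mathcal L_z+\mathcal V)}e^{-t(\mathcal L_a+\mathcal L_z)},\qquad z=b,\ bc.$$

These operators obey $\partial_tY_z=Y_z\mathcal V_z(t)$, with $\mathcal V_z(t)=e^{t(\mathcal L_a+\mathcal L_z)}\mathcal Ve^{-t(\mathcal L_a+\mathcal L_z)}$. On the complex disk $|t|\le1/(2\Lambda)$, Eq. (A3) applied to each term gives $\|\mathcal V_z\|\le4\lambda r$. It follows that $\|Y_z^{\pm1}\|\le e^r$ and $\|Z_j\|\le e^{2r}$ on this disk.

Each commutator extends the support of $\mathcal V$ by at most one cell. The series for $\mathcal V_b$ and $\mathcal V_{bc}$ therefore agree through order $t^{w-1}$, and $Z_j-1=O(t^{w+1})$. For $t\le\tau\le1/(4\Lambda)$, the Schwarz lemma yields

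$$\|Z_j-1\|\le(1+e^{2r})(2\Lambda t)^{w+1}\le e^{2r}2^{-w}.\tag{C1}$$

Next, put $y=wr$, and define $\widetilde\Phi_j$ by replacing both exponentials in $\Phi_j$ with their Taylor polynomials of degree $j_0=3y$. Their exponents have norm at most $2y\lambda\tau\le y/4$, so

$$\|\Phi_j^{-1}\widetilde\Phi_j-1\|\le2e^y\frac{(y/4)^{3y}}{(3y)!}\le2e^y(e/12)^{3y}.$$

This error acts on at most $2y$ replicas. By Eq. (A3), conjugation with $\mathcal E_j$ multiplies its norm by at most $(4/3)^{2y}$, which leaves it below $2(0.06)^y\le2^{-w}$. Since

$$\mathcal E_{j-1}\widetilde\Phi_j\mathcal E_j^{-1}=Z_j\,\mathcal E_j\Phi_j^{-1}\widetilde\Phi_j\mathcal E_j^{-1},$$

Eq. (C1) gives

$$\|\mathcal E_{j-1}\widetilde\Phi_j\mathcal E_j^{-1}-1\|\le\delta\equiv2e^{2r}2^{-w}.\tag{C2}$$

Finally, set $\widetilde{\mathcal E}(t)=\widetilde\Phi_1\widetilde\Phi_2\cdots$. The product of the operators $\mathcal E_{j-1}\widetilde\Phi_j\mathcal E_j^{-1}$ over all blocks telescopes to $\widetilde{\mathcal E}(t)e^{-t\mathcal L}$. There are at most $K$ blocks, so Eq. (14) holds with $\|\Delta\|\le(1+\delta)^K-1$.

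### 2. Bond dimension

For completeness, we reproduce the interpolation argument of Ref. [22]. Let $\mathcal M$ be a nearest-neighbor generator on the cells. The maps on one cell form a space of dimension at most $D_0=d^{4r}$. We show that the tensor rank of $\mathcal M^j$ across any bond is at most

$$\big[(j+1)^2D_0\big]^{2\sqrt j+1}.\tag{C3}$$

Take $y=\lceil\sqrt j\rceil$ consecutive bonds starting at the given one, adding idle cells if needed. Multiply the terms crossing them by variables $\zeta_1,\dots,\zeta_y$. Then $\mathcal M(\zeta)^j=\sum_\kappa\zeta^\kappa\mathcal C_\kappa$, with at most $(j+1)^y$ terms. For each $\kappa$, some bond $i$ has $\kappa_i\le j/y$.

At fixed values of the other variables, the coefficient of $\zeta_i^{\kappa_i}$ is a sum of $\binom j{\kappa_i}$ products. Each contains $\kappa_i$ bond terms, of rank at most $D_0$ across bond $i$. They are separated by $\kappa_i+1$ powers of a sum of commuting left and right parts, each of rank at most $j+1$. The coefficient thus has rank at most $(j+1)^{2\kappa_i+1}D_0^{\kappa_i}$ across bond $i$.

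By polynomial interpolation, $\mathcal C_\kappa$ is a linear combination of $(j+1)^{y-1}$ such coefficients. Moving the cut back to the original bond costs a factor of at most $D_0^y$. Summing over $\kappa$ gives $[(j+1)^2D_0]^{y+j/y}$, which proves Eq. (C3).

Each Taylor polynomial in $\widetilde{\mathcal E}$ is therefore a matrix product operator with bond dimension at most

$$\chi=(j_0+1)\big[(j_0+1)^2D_0\big]^{2\sqrt{j_0}+1}.$$

It can be constructed in a number of operations polynomial in $\chi$. One multiplies repeatedly by the generator and, after each multiplication, reduces every bond to its exact rank by Gaussian elimination. At most three Taylor polynomials cross any bond, so $\widetilde{\mathcal E}$ has bond dimension at most $\chi^3$.

### 3. Error and cost

Replace the $q+1$ propagators in Eq. (5) by $\widetilde{\mathcal E}$, and expand in the operators $\Delta$. Every term is an exact correlation function with additional insertions. By Eq. (6) and $\|\mathcal X_i\|_\wedge\le u$, the error is at most $[(1+\delta)^{(q+1)K}-1]u^q$. This is below $\epsilon u^q$ for

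$$w=\big\lceil\log_2[4e^{2r}(q+1)K/\epsilon]\big\rceil.$$

With this choice, $j_0=O(x)$ and $\log\chi=O(\sqrt x\log x)$.

Each insertion has bond dimension at most two, so the whole product has bond dimension at most $2^q\chi^{3(q+1)}$. Applying $\Pi$ within each cell turns its tensor into an ordinary matrix of dimension at most $2^qd^2\chi^{3(q+1)}$. The full closure is the ordered product of these matrices.

The terms of $\mathcal L$ are translation invariant. All blocks thus give the same matrix, except for $O(q+1)$ blocks near the ends and the insertions. Repeated squaring evaluates the product with $O((q+1)(w+\log K))$ matrix multiplications, which proves Eq. (13).

An emitter observable at time $(k-1)\tau+s$ corresponds to the insertion $\varrho\mapsto O^{(k)}\varrho$ at $s$, and is treated identically.

## Appendix D: Lower bound for mode expansions

During $0<t<\tau_L$ only the first atom is excited, so Eq. (4) applies with a single step of length $\tau_L$. Each photon either passes freely, with amplitude $f$, or is emitted by the atom. A single emission at $s$ has amplitude $h(s)$. An emission at $s_1$ resets the atom, so two emissions at $s_1<s_2$ have amplitude

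$$h(s_1)\big[h(s_2)-e^{-\Gamma(s_2-s_1)/2}h(s_1)\big].$$

Adding these contributions gives Eq. (15).

The function $\xi(s)=h(s)^2e^{\Gamma s}$ increases strictly from $0$ to $\xi_*=\xi(\tau_L)$. In terms of it,

$$h(s_<)^2e^{-\Gamma|s_1-s_2|/2}=e^{-\Gamma(s_1+s_2)/2}\min[\xi(s_1),\xi(s_2)].$$

Suppose that $\widetilde\psi$ has rank at most $M$. The first term of Eq. (15) has rank one, and rank is preserved by multiplying with a nonzero function of either coordinate or by changing that coordinate. Passing to the variables $\xi_i=\xi(s_i)$, we find

$$\|\psi-\widetilde\psi\|^2\ge\omega^2\int_0^{\xi_*}\!\!\int_0^{\xi_*}{\rm d}\xi_1{\rm d}\xi_2\,\big|\min(\xi_1,\xi_2)-k(\xi_1,\xi_2)\big|^2,$$

where $\omega=\inf_se^{-\Gamma s}/\xi'(s)>0$ and $k$ has rank at most $M+1$.

The kernel $\min(\xi_1,\xi_2)$ is the Green's function of $-\partial_\xi^2$, with a Dirichlet condition at $0$ and a Neumann condition at $\xi_*$. Its eigenvalues are $\xi_*^2/[\pi^2(j-\frac12)^2]$, with $j\ge1$. By the Eckart–Young theorem, the best approximation of rank $M+1$ keeps the largest $M+1$ of them. Hence

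$$\|\psi-\widetilde\psi\|^2\ge\frac{\omega^2\xi_*^4}{\pi^4}\sum_{j\ge M+2}\big(j-\tfrac12\big)^{-4}\ge\frac{\omega^2\xi_*^4}{3\pi^4(M+2)^3}.$$

The error of the full state is at least that of this component. This proves Eq. (16), with $c_0=\omega\xi_*^2/(\sqrt3\,\pi^2)$.
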